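\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\def\Fq{\mathbb{F}_q}
\def\Fqm{\mathbb{F}_{q^m}}
\def\K{\mathbb{K}}
\def\Z{\mathbb{Z}}
\def\trk{\textup{trk}}
\def\supp{\textup{supp}}
\def\<{\langle}
\def\>{\rangle}

\title{The Tensor Rank of Delsarte-Gabidulin Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Kruskal's bound, a Delsarte-Gabidulin code of length $n$ and dimension $k$ over $\Fqm$ has tensor rank at least $km+(n-k)$. We prove that, over every finite field, its tensor rank is at least $km+\frac1{44}(n-k)\min\{k,n-k\}^{1/3}$. For square codes of fixed rate, the tensor rank therefore exceeds the dimension by $\Omega(m^{4/3})$. We show that Kruskal's bound is never attained when $2\leq k\leq n-2$, and for $q\geq m+n-2$ we list all the Delsarte-Gabidulin codes that attain it. For square codes with $q\geq 2m$, we construct perfect bases of size at most $km+(m-k)^2$, we prove that they are optimal for minimum distance three and $m\geq 10$, and we show that the two-dimensional codes have tensor rank $4m-o(m)$.
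\end{abstract}

\maketitle

\section{Introduction}

The tensor rank of a space of matrices is the least number of rank-one matrices needed to span a space containing it. It equals the bilinear complexity of the associated bilinear map. For a rank-metric code it also governs the cost of storage and encoding \cite{BNRS}. Kruskal \cite{Kruskal} proved that a matrix code of dimension $K$ and minimum distance $d$ has tensor rank at least $K+d-1$. The codes for which equality holds are called \emph{minimal tensor rank} (MTR) codes, and in general the difference is called the \emph{tensor rank defect} \cite{BBC}.

The basic family of optimal rank-metric codes is that of Delsarte and Gabidulin \cite{Delsarte,Gabidulin}. Let $C\leq\Fqm^n$ be such a code, of dimension $k$ and redundancy $r=n-k$. Kruskal's bound reads $\trk(C)\geq km+r$. For suitable evaluation points and large $q$, equality holds if $k=1$, by a result of Byrne, Neri, Ravagnani and Sheekey \cite{BNRS}, and if $k=n-1$, by a result of Byrne and Cotardo \cite{BC}. The latter authors raised the question of which dimensions and evaluation points give MTR codes. For $k=2$ and $n=m$ they placed the tensor rank between $3m-2$ and $4m-4$. Bartoli, Zini and Zullo \cite{BZZ} then computed it for $k=2$ and $n=m=4$, and so found the first infinite family of Delsarte-Gabidulin codes that are not MTR.

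To our knowledge, over large fields Kruskal's bound has remained the best lower bound for general parameters. The standard techniques leave little room here. The substitution method stops at the sum of the three dimensions of a tensor, which is $km+m+n$; see \cite{AFT,BCS}. The passage to block codes of Brockett and Dobkin \cite{BD} does better over small fields, but by the Gilbert-Varshamov bound it cannot give more than $km+O(r\log m)$. Methods that remain valid over the algebraic closure give only $km$, since this is the tensor rank there.

Our main result, Theorem \ref{thm:main}, states that
\[
\trk(C)\geq km+\tfrac1{44}\,r\min\{k,r\}^{1/3}
\]
for every $q$ and every choice of evaluation points. For square codes of fixed rate, the defect is thus at least of order $m^{4/3}$, which is beyond all of the limits above. We also obtain the following results.
\begin{itemize}[leftmargin=5.5ex]
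\item If $2\leq k\leq n-2$ then $C$ is not MTR (Theorem \ref{thm:notMTR}). For $q\geq m+n-2$ we determine all the MTR Delsarte-Gabidulin codes (Theorem \ref{thm:class}). Over these fields, this answers the question of \cite{BC} for untwisted codes.
\item If $n=m$, $k=2$ and $q\geq 2m-3$, then $\trk(C)=4m-o(m)$, so the upper bound of \cite{BC} is asymptotically sharp (Corollary \ref{cor:dim2}).
\item If $n=m$ and $q\geq m+r$, then $\trk(C)\leq km+r^2$ (Theorem \ref{thm:upper}). Equality holds for $r=2$ and $m\geq10$ (Theorem \ref{thm:dist3}).
\end{itemize}
We do not determine the order of the defect for all parameters. The remaining gap is described in Remark \ref{rem:gap}.

As in \cite{BD,BNRS}, we attach block codes to a set of rank-one matrices and study their componentwise products. For a Delsarte-Gabidulin code these block codes are spanned by the Galois conjugates $a_i$ and $b_j$ of two vectors, and $\trk(C)-km$ is the least possible dimension of the span of the products $a_ib_j$ with $0\leq i-j<r$. We bound this dimension with a linear form of Ruzsa's covering argument \cite{Ruzsa}. Other linear analogues of sumset inequalities can be found in \cite{BL,Lecouvey}. In our setting the obstacle to such an argument is the presence of zero divisors, and we overcome it by using the fact that conjugate vectors have the same support.

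Section \ref{sec:prelim} fixes notation. In Section \ref{sec:bases} we describe the perfect bases of a Delsarte-Gabidulin code in terms of products and construct small ones. Section \ref{sec:main} contains the proof of the main result. In Section \ref{sec:MTR} we classify the MTR codes and treat the codes of dimension two.

\section{Preliminaries and Notation}\label{sec:prelim}

Throughout, $q$ is a prime power, $\K$ is the algebraic closure of $\Fq$, and $k,n,m$ are integers with $1\leq k<n\leq m$. We put $r:=n-k$. We fix a positive integer $s$ coprime to $m$ and let $\sigma$ be the automorphism $x\mapsto x^{q^s}$ of $\K$, applied to vectors coordinatewise. It generates the Galois group of $\Fqm/\Fq$. We write $[i,j):=\{i,\ldots,j-1\}$ and denote the standard bilinear form by $y\cdot z$. Spans and dimensions are taken over $\K$ unless we indicate otherwise.

Expanding coordinates in a basis of $\Fqm/\Fq$ identifies $\Fqm^n$ with $\Fq^{n\times m}$. The matrices of rank one correspond to the vectors $\lambda u$ with $\lambda\in\Fqm^\times$ and $u\in\Fq^n\setminus\{0\}$, which we call \textbf{rank-one vectors}.

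\begin{definition}
A \textbf{perfect base} of a code $C\leq\Fqm^n$ is a set of $\Fq$-linearly independent rank-one vectors whose $\Fq$-span contains $C$. The \textbf{tensor rank} $\trk(C)$ is the least cardinality of a perfect base.
\end{definition}

This agrees with the rank of a generator tensor of $C$; see \cite[Proposition~14.45]{BCS}.

\begin{definition}[\cite{Delsarte,Gabidulin,KG}]
Let $\beta\in\Fqm^n$ have $\Fq$-linearly independent coordinates. The (\textbf{generalized}) \textbf{Delsarte-Gabidulin code} of dimension $k$ defined by $\beta$ is
\[
C:=\<\beta,\sigma(\beta),\ldots,\sigma^{k-1}(\beta)\>_{\Fqm}.
\]
We call $C$ \textbf{square} if $n=m$.
\end{definition}

From now on $C$ denotes this code. It has $\Fq$-dimension $km$ and minimum rank distance $r+1$, so it is MTR precisely when $\trk(C)=km+r$. We will use the following known upper bounds.

\begin{proposition}\label{prop:known}
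The following hold.
\begin{enumerate}[leftmargin=5.5ex]
\item If $k=1$, $\beta=(1,\alpha,\ldots,\alpha^{n-1})$ with $\Fq(\alpha)=\Fqm$, and $q\geq m+n-2$, then $C$ is MTR. See \cite[Proposition~14.47]{BCS} and \cite[Corollary~5.14]{BNRS}.
\item If $n=m$ and $q\geq 2m-2$, then $\trk(C)\leq k(2m-1)$. See \cite[Proposition~5.15]{BNRS}.
\item If $n=m$, $k=2$ and $q\geq 2m-3$, then $\trk(C)\leq 4m-4$. See \cite[Section~5]{BC}.
\end{enumerate}
\end{proposition}

Recall that $n$ consecutive conjugates of a vector of $\Fqm^n$ form a basis of $\K^n$ if and only if its coordinates are linearly independent over $\Fq$. Hence there is a vector $h\in\Fqm^n$, unique up to a scalar, such that
\begin{equation}\label{eq:h}
h\cdot\sigma^e(\beta)=0\quad\textup{for }-r<e<k,\qquad h\cdot\sigma^{-r}(\beta)\neq0.
\end{equation}
We write $h_i:=\sigma^i(h)$. By \eqref{eq:h},
\begin{equation}\label{eq:tri}
\textup{the matrix }\big(h_{r+i}\cdot\sigma^{e}(\beta)\big)_{i,e\in[0,n)}\textup{ is triangular with nonzero diagonal.}
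\end{equation}
In particular, any $n$ consecutive vectors $h_i$ form a basis of $\K^n$, and the coordinates of $h$ are linearly independent over $\Fq$. The vectors $h_0,\ldots,h_{r-1}$ are the rows of a parity-check matrix of $C$.

We regard $\K^R$ as an algebra under the componentwise product. Its \textbf{units} are the vectors with no zero coordinate. For $V,W\leq\K^R$, we denote by $VW$ the span of the products $vw$ with $v\in V$ and $w\in W$. The \textbf{support} $\supp(V)$ is the set of coordinates at which some element of $V$ is nonzero. Since $\K$ is infinite, it is the support of a single element of $V$. The space $\sigma(V)$ has the same dimension and the same support as $V$.

\section{Perfect Bases of Delsarte-Gabidulin Codes}\label{sec:bases}

In this section we give a criterion for the span of a family of rank-one vectors to contain $C$, and we use it to construct perfect bases.

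\begin{notation}\label{not:ab}
Let $\lambda_1u_1,\ldots,\lambda_Ru_R$ be rank-one vectors. For $y\in\K^n$ and $i,j\in\Z/m\Z$, define the following elements of $\K^R$:
\[
\textup{ev}(y):=(y\cdot u_1,\ldots,y\cdot u_R),\qquad a_i:=\textup{ev}(h_i),\qquad b_j:=(\sigma^j(\lambda_1),\ldots,\sigma^j(\lambda_R)).
\]
The $a_i$ and $b_j$ are units, and $\sigma(a_i)=a_{i+1}$, $\sigma(b_j)=b_{j+1}$. For sets of indices $I,J$ we put $A_I:=\<a_i:i\in I\>$ and $B_J:=\<b_j:j\in J\>$. We write $A$ and $B$ when all indices are taken. Finally, let
\[
T:=\<a_{j+e}\,b_j: j\in\Z/m\Z,\ 0\leq e<r\>,\qquad t:=\dim T.
\]
\end{notation}

\begin{lemma}\label{lem:criterion}
Let $E$ be the $\Fq$-span of $\lambda_1u_1,\ldots,\lambda_Ru_R$. The following are equivalent.
\begin{enumerate}[leftmargin=5.5ex]
\item $C\leq E$.
\item If $y_0,\ldots,y_{m-1}\in\K^n$ satisfy $\sum_j\textup{ev}(y_j)b_j=0$, then $y_j\in\<h_j,\ldots,h_{j+r-1}\>$ for all $j$.
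\end{enumerate}
If they hold, then $\dim_{\Fq}E=km+t$.
\end{lemma}
\begin{proof}
To a tuple $(y_j)\in(\K^n)^m$ associate the $\Fq$-linear map $\phi:\Fqm^n\to\K$ given by $\phi(v)=\sum_jy_j\cdot\sigma^j(v)$. By the linear independence of field automorphisms and a dimension count, this identifies $(\K^n)^m$ with $\textup{Hom}_{\Fq}(\Fqm^n,\K)$.

The tuples with $y_j\in\<h_j,\ldots,h_{j+r-1}\>$ for all $j$ annihilate $C$. They form a space of dimension $rm$, which is therefore the annihilator of $C$. Moreover, $\phi(\lambda_\rho u_\rho)$ is the $\rho$-th coordinate of $\sum_j\textup{ev}(y_j)b_j$. So the annihilator of $E$ is the kernel of the map $(y_j)\mapsto\sum_j\textup{ev}(y_j)b_j$, and the equivalence follows. The image of the annihilator of $C$ under this map is $T$. If $C\leq E$, we get $t=rm-(nm-\dim_{\Fq}E)$.
\end{proof}

Thus $\trk(C)-km$ is the least value of $t$ over all perfect bases of $C$.

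\begin{notation}\label{not:xi}
Suppose that the $\lambda_\rho u_\rho$ form a perfect base of $C$. Since $C$ contains all multiples of $\beta$, the $u_\rho$ span $\Fq^n$ and the $\lambda_\rho$ span $\Fqm$. Hence $\textup{ev}:\K^n\to A$ is an isomorphism and $b_0,\ldots,b_{m-1}$ is a basis of $B$. We define linear forms $\xi_i$ on $A$ and $\eta_j$ on $B$ by
\[
\xi_i(\textup{ev}(y)):=y\cdot\sigma^i(\beta),\qquad \eta_j\Big(\sum_ez_eb_e\Big):=z_j.
\]
The $\xi_i$ span $A^*$ and the $\eta_j$ span $B^*$. For $f\in A$ and $g\in B$ we have
\begin{equation}\label{eq:equiv}
\xi_{i+1}(\sigma(f))=\sigma(\xi_i(f)),\qquad \eta_{j+1}(\sigma(g))=\sigma(\eta_j(g)).
\end{equation}
\end{notation}

\begin{lemma}\label{lem:forms}
The following hold for every perfect base of $C$.
\begin{enumerate}[leftmargin=5.5ex]
\item If $0\leq i-j<k$, there is a linear form on $AB$ that sends $fg$ to $\xi_i(f)\eta_j(g)$ for all $f\in A$ and $g\in B$.
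\item If $1\leq\ell\leq n$, then $\xi_0,\ldots,\xi_{\ell-1}$ restrict to a basis of the dual of $A_{[r,r+\ell)}$.
\item $t\geq r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Send $\sum_e\textup{ev}(y_e)b_e$ to $y_j\cdot\sigma^i(\beta)$. This is well defined by Lemma \ref{lem:criterion} and \eqref{eq:h}, which proves (1). Part (2) follows from \eqref{eq:tri}, and (3) follows from $a_{r-1}B_{[0,r)}\leq T$.
\end{proof}

Part (3) is Kruskal's bound. We now show that, over large fields, the defect of a square code is bounded in terms of its minimum distance alone. For $r=1$ this was proved in \cite{BC}, assuming only $q\geq m$.

\begin{theorem}\label{thm:upper}
Let $n=m$ and $q\geq m+r$. Then $\trk(C)\leq km+r^2$.
\end{theorem}
\begin{proof}
Let $\Fqm=\Fq(\alpha)$, let $F$ be the minimal polynomial of $\alpha$, and write $\alpha_i:=\sigma^i(\alpha)$. The map $u\mapsto h\cdot u$ is a bijection from $\Fq^m$ to $\Fqm$. So for each $(x,y)\in\Fq^2$ we can choose a rank-one vector $\lambda u$ for which the corresponding coordinates of $a_i$ and $b_j$ are
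\[
a_i(x,y)=\frac{\prod_{e=0}^{r-1}(y-\alpha_{i-e})}{x-\alpha_i},\qquad
b_j(x,y)=\frac{\prod_{e=0}^{r-1}(x-\alpha_{j+e})}{y-\alpha_j}.
\]
If $i-j\in[0,r)$ modulo $m$, then both denominators cancel in $a_ib_j$, and we are left with a polynomial of degree less than $r$ in each variable. Hence $t\leq r^2$.

Suppose that $\sum_{i,j}c_{ij}a_ib_j=0$, where $i$ and $j$ range over $\Z/m\Z$. Multiplying by $F(x)F(y)$, we find that
\[
\sum_{i,j}c_{ij}\,\frac{F(x)}{x-\alpha_i}\,\frac{F(y)}{y-\alpha_j}\prod_{e=0}^{r-1}(x-\alpha_{j+e})(y-\alpha_{i-e})
\]
vanishes on $\Fq^2$. This polynomial has degree at most $m+r-1<q$ in each variable, so it is zero. Evaluating it at $(\alpha_i,\alpha_j)$ gives $c_{ij}=0$ whenever $i-j\notin[0,r)$ modulo $m$. Since the $h_i$ form a basis of $\K^m$, this is condition (2) of Lemma \ref{lem:criterion}. A maximal $\Fq$-linearly independent subfamily of our vectors is therefore a perfect base of $C$ of size $km+t$.
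\end{proof}

\begin{theorem}\label{thm:dist3}
Let $n=m\geq10$ and $k=m-2$. Then $\trk(C)\geq m^2-2m+4$, with equality if $q\geq m+2$.
\end{theorem}
\begin{proof}
Take any perfect base. The units $v_j:=a_jb_j$ and $w_j:=a_{j+1}b_j$ lie in $T$, and
\[
a_{j+e}b_j=\frac{w_jw_{j+1}\cdots w_{j+e-1}}{v_{j+1}\cdots v_{j+e-1}}\qquad\textup{for }1\leq e<m.
\]
Multiplication by the unit $v_0\cdots v_{m-1}$ thus maps $AB$ into the span of the products of $m+1$ elements of $T$. By Lemma \ref{lem:criterion}, the $km$ products $a_{j+e}b_j$ with $2\leq e<m$ are linearly independent modulo $T$. Hence
\[
m(m-2)+t=\dim AB\leq\binom{m+t}{t-1}.
\]
For $t=2$ this forces $m\leq3$, and for $t=3$ it forces $m\leq9$. Therefore $t\geq4$. The upper bound is Theorem \ref{thm:upper}.
\end{proof}

\section{A Superlinear Lower Bound on the Defect}\label{sec:main}

The main result of the paper is as follows. It holds with no assumption on $q$ or $\beta$.

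\begin{theorem}\label{thm:main}
We have $\trk(C)\geq km+\frac1{44}\,r\min\{k,r\}^{1/3}$.
\end{theorem}

We will choose intervals $I,I',J,J'$ such that $A_IB_{J'}$, $A_{I'}B_{J'}$ and $A_{I'}B_J$ lie in $T$, while $A_IB_J$ is large by Lemma \ref{lem:forms}. For subsets of an abelian group, the first three sumsets would control the fourth. We show that the same is true here after passing to subspaces of small codimension.

\subsection{A covering lemma}

The next lemma is a linear analogue of Ruzsa's covering lemma. It rests on a classical observation on matrices of maximal rank in a linear space, which goes back to Flanders \cite{Flanders}.

\begin{lemma}\label{lem:cover}
Let $V,W\leq\K^R$ and let $w$ be a positive integer. There exist $S\leq V$ of dimension at most $w$ and $P\leq W$ of codimension at most $\dim(VW)/w$ such that $VP\leq SW$.
\end{lemma}
\begin{proof}
Put $E_0:=0$. For $i=1,\ldots,w$, choose $v_i\in V$ so that $E_i:=E_{i-1}+v_iW$ has the largest possible dimension. Fix an index $i$ with $\dim(E_i/E_{i-1})\leq\dim(VW)/w$. For $v\in V$, let $\mu_v:W\to VW/E_{i-1}$ be multiplication by $v$. Then $\mu_{v_i}$ has maximal rank among these maps, and its kernel $P$ has codimension $\dim(E_i/E_{i-1})$.

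We claim that $VP\leq E_i$. Suppose that $vp\notin E_i$ for some $v\in V$ and $p\in P$, and let $g_1,\ldots,g_c$ be a basis of a complement of $P$ in $W$. The vectors
\[
(v_i+\varepsilon v)g_1,\ \ldots,\ (v_i+\varepsilon v)g_c,\ vp
\]
are linearly independent modulo $E_{i-1}$ for $\varepsilon=0$, and hence also for some $\varepsilon\in\K^\times$. Since $(v_i+\varepsilon v)p\equiv\varepsilon vp$ modulo $E_{i-1}$, the map $\mu_{v_i+\varepsilon v}$ has rank greater than $c$, a contradiction. So we may take $S:=\<v_1,\ldots,v_i\>$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix a perfect base of $C$. We must bound $t$ from below. Since $t\geq r$, we may assume that $r\geq2$. Let
\[
\ell:=\left\lfloor\frac{r+1}3\right\rfloor,\qquad \kappa:=\min\{k,\ell\},\qquad w:=\left\lceil\frac{8t}{\ell}\right\rceil.
\]
Then $r/4\leq\ell\leq t$, so $\kappa\geq\min\{k,r\}/4$ and $w\leq9t/\ell$. Consider the intervals
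\[
I:=[r,r+\ell),\qquad I':=[r-\ell,r),\qquad J:=[0,\ell),\qquad J':=[\ell,2\ell).
\]
As $3\ell\leq r+1$, the sets of differences $I-J'$, $I'-J'$ and $I'-J$ are contained in $[0,r)$. Hence $A_IB_{J'}$, $A_{I'}B_{J'}$ and $A_{I'}B_J$ are subspaces of $T$. By two applications of Lemma \ref{lem:cover}, there are spaces $S,S'$ of dimension at most $w$, and subspaces $P\leq B_{J'}$ and $P'\leq A_{I'}$ of codimension at most $t/w\leq\ell/8$, such that
\[
A_IP\leq SB_{J'},\qquad B_JP'\leq S'A_{I'}.
\]
Multiplying these inclusions gives
\begin{equation}\label{eq:product}
(A_IB_J)(PP')\leq SS'\,T.
\end{equation}

The space $PP'$ need not contain a unit, so we cannot cancel it in \eqref{eq:product}. We pass instead to the conjugate spaces
\[
V:=\sigma^{\ell}(P')\leq A_I,\qquad W:=\sigma^{-\ell}(P)\leq B_J.
\]
They have codimension at most $\ell/8$ in $A_I$ and $B_J$, respectively. Moreover, $\supp(V)=\supp(P')$ and $\supp(W)=\supp(P)$. Choose $p\in P$ and $p'\in P'$ of largest support. Then $pp'$ is nonzero at every coordinate in $\supp(VW)$, so multiplication by $pp'$ is injective on $VW$. From \eqref{eq:product} we obtain
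\begin{equation}\label{eq:small}
\dim VW\leq w^2t\leq\frac{81\,t^3}{\ell^2}.
\end{equation}

We now bound $\dim VW$ from below. By Lemma \ref{lem:forms}(2), there is a set $I_0\subseteq[0,\ell)$, omitting at most $\ell/8$ indices, such that the $\xi_i$ with $i\in I_0$ are linearly independent on $V$. Likewise, there is a set $J_0\subseteq[0,\ell)$, omitting at most $\ell/8$ indices, such that the $\eta_j$ with $j\in J_0$ are linearly independent on $W$. The forms $\xi_i\otimes\eta_j$ with $(i,j)\in I_0\times J_0$ are then linearly independent on $V\otimes W$. By Lemma \ref{lem:forms}(1), those with $0\leq i-j<\kappa$ factor through $VW$.

There are $\sum_{e=0}^{\kappa-1}(\ell-e)\geq\kappa\ell/2$ pairs $(i,j)\in[0,\ell)^2$ with $0\leq i-j<\kappa$, and each omitted index removes at most $\kappa$ of them. Hence $\dim VW\geq\kappa\ell/4$. Comparing this with \eqref{eq:small}, we get
\[
t^3\geq\frac{\kappa\,\ell^3}{324}\geq\frac{r^3\min\{k,r\}}{324\cdot256}\geq\frac{r^3\min\{k,r\}}{44^3}.
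\]
The theorem now follows from Lemma \ref{lem:criterion}. \qed

\subsection{Consequences}

A generalized twisted Gabidulin code \cite{LTZ,Sheekey} of $\Fq$-dimension $km$, with $k\geq2$, contains the evaluations of all the polynomials $\sum_{i=1}^{k-1}f_ix^{q^{si}}$. These form a Delsarte-Gabidulin code of dimension $k-1$. Since the tensor rank of a code is at least that of any subcode, we have the following.

\begin{corollary}
For each $\varepsilon>0$ there is $c>0$ such that, for all sufficiently large $m$ and all $q$, every square generalized Delsarte-Gabidulin code of $\Fq$-dimension $km$ with $\varepsilon m\leq k\leq(1-\varepsilon)m$, twisted or not, has tensor rank at least $km+c\,m^{4/3}$.
\end{corollary}

\begin{remark}\label{rem:gap}
Let $n=m$ and $q\geq2m$. Theorems \ref{thm:upper} and \ref{thm:main} and Proposition \ref{prop:known}(2) give
\[
\tfrac1{44}\,r\min\{k,r\}^{1/3}\ \leq\ \trk(C)-km\ \leq\ 2\,r\min\{k,r\}.
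\]
So, along a family of such codes, $\trk(C)-km$ stays within a constant factor of Kruskal's value $r$ if and only if $\min\{k,r\}$ is bounded. We do not know the correct exponent of $\min\{k,r\}$.
\end{remark}

\section{MTR Codes and Codes of Dimension Two}\label{sec:MTR}

Theorem \ref{thm:main} is useful only when $k$ and $r$ are large. In this section we obtain bounds for small values from the intersection of two subspaces $aB$ and $Ab$. Whenever we prove a lower bound, a perfect base of $C$ of size $\trk(C)$ is fixed, and we use Notations \ref{not:ab} and \ref{not:xi}.

\begin{notation}
For $a\in A$ and $b\in B$, let $N(a,b):=\{(f,g)\in A\times B: fb=ag\}$. We view the $\xi_i$ and $\eta_j$ as linear forms on $A\times B$, and we arrange them in a cycle
\[
\Omega:\qquad \xi_0,\ \eta_0,\ \xi_1,\ \eta_1,\ \ldots,\ \xi_{m-1},\ \eta_{m-1},
\]
in which $\eta_{m-1}$ is followed by $\xi_0$.
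\end{notation}

\begin{lemma}\label{lem:exchange}
Let $k\geq2$ and let $a\in A$ and $b\in B$ be units. Then $N(a,b)$ projects injectively to $A$ and to $B$, and any two consecutive forms of $\Omega$ are linearly dependent on $N(a,b)$.
\end{lemma}
\begin{proof}
The first claim is clear. If $(f,g)$ and $(f',g')$ lie in $N(a,b)$, then $(fb)(ag')=(ag)(f'b)$, so $fg'=f'g$. Let $i-j\in\{0,1\}$. Since $k\geq2$, Lemma \ref{lem:forms}(1) gives $\xi_i(f)\eta_j(g')=\xi_i(f')\eta_j(g)$. Hence the map $(\xi_i,\eta_j):N(a,b)\to\K^2$ has rank at most one.
\end{proof}

In particular, along a run of consecutive forms, none of which vanishes on a given subspace of $N(a,b)$, all the forms are proportional on that subspace.

\subsection{Classification of the MTR codes}

\begin{theorem}\label{thm:notMTR}
If $k\geq2$, then $\trk(C)\geq km+(4r-1)/3$. In particular, $C$ is not MTR if $2\leq k\leq n-2$.
\end{theorem}
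\begin{proof}
The spaces $A_{[r,2r)}b_r$ and $a_{r-1}B_{[0,r)}$ have dimension $r$ and lie in $T$. Hence
\[
N:=N(a_{r-1},b_r)\cap\big(A_{[r,2r)}\times B_{[0,r)}\big)
\]
has dimension $\nu\geq2r-t$. Consider the $2r$ forms $\xi_0,\eta_0,\ldots,\xi_{r-1},\eta_{r-1}$ on $N$. By Lemmas \ref{lem:forms}(2) and \ref{lem:exchange}, the $\xi_i$ among them span $N^*$, and so do the $\eta_j$. Thus at least $2\nu$ of these forms are nonzero. The nonzero forms fall into at least $\nu$ maximal runs, since each run spans a line. So at least $\nu-1$ of the forms are zero. It follows that $3\nu-1\leq2r$, and hence $t\geq2r-\nu\geq(4r-1)/3$. This exceeds $r$ when $r\geq2$.
\end{proof}

For $n=m=4$ and $k=2$ we get $\trk(C)\geq11$, and we recover the fact, proved in \cite{BZZ}, that these codes are not MTR. The two remaining dimensions are settled in the next theorem.

\begin{theorem}\label{thm:class}
Let $q\geq m+n-2$. Then $C$ is MTR if and only if the ratios $\beta_i/\beta_1$ generate the field $\Fqm$ over $\Fq$ and one of the following holds.
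\begin{enumerate}[leftmargin=5.5ex]
\item $k=n-1$.
\item $k=1$ and $\<\beta_1,\ldots,\beta_n\>_{\Fq}=\lambda\<1,\alpha,\ldots,\alpha^{n-1}\>_{\Fq}$ for some $\lambda,\alpha\in\Fqm$.
\end{enumerate}
These conditions are necessary for every $q$.
\end{theorem}
\begin{proof}
By \eqref{eq:h}, each of $\beta$ and $h$ determines the other up to a scalar. So $h_e$ is proportional to $h$ if and only if $\sigma^e$ fixes all the ratios $\beta_i/\beta_1$.

Suppose that $C$ is MTR, so that $t=r$. If the ratios generate $\mathbb{F}_{q^e}$ with $e<m$, then $n\leq e\leq m/2$ and $a_e$ is proportional to $a_0$. Then $T$ contains the $r+1$ linearly independent vectors $a_0b_j$ with $j\in\{1-r,\ldots,0\}\cup\{e\}$, which is impossible. So the ratios generate $\Fqm$. By Theorem \ref{thm:notMTR}, it remains to prove (2) when $k=1$ and $n\geq3$. In this case $r=n-1$ and $R=m+n-1$.

We first note that $fg\neq0$ for all nonzero $f\in A$ and $g\in B$. Indeed, by \eqref{eq:equiv} there are conjugates $f'$ of $f$ and $g'$ of $g$ with $\xi_0(f')\eta_0(g')\neq0$. Then $f'g'\neq0$ by Lemma \ref{lem:forms}(1), and $fg$ has the same support as $f'g'$.

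Since $t=r$, we have $T=A_{[0,r)}b_0=A_{[1,r+1)}b_1$. Write the elements of a basis of $T$ as $\textup{ev}(y_i)b_0=\textup{ev}(y'_i)b_1$, and consider the $2\times(n-1)$ matrix of linear forms on $\mathbb{P}^{n-1}$ with rows $(y_i\cdot X)_i$ and $(y'_i\cdot X)_i$. Take a nontrivial combination of its two rows, and then a nontrivial combination of the resulting entries. Under $\textup{ev}$, this form becomes $vg/(b_0b_1)$ for some nonzero $v\in T$ and $g\in\<b_0,b_1\>$. It is nonzero, because $v/b_0\in A$. The matrix is therefore $1$-generic, and its $2\times2$ minors define a rational normal curve $\Gamma$; see \cite[Lecture~9]{Harris}. This curve contains all the $u_\rho$. It also contains $\beta$, where the first row vanishes.

For nonzero $y\in\Fq^n$ we have $y\cdot C=\Fqm$, so at least $m$ of the values $y\cdot u_\rho$ are nonzero. Hence any $n$ of the $u_\rho$ are linearly independent, and $\Gamma$ contains $R\geq n+2$ distinct $\Fq$-rational points. A rational normal curve is determined by $n+2$ of its points \cite[Lecture~1]{Harris}, so $\Gamma$ is defined over $\Fq$. It is thus the image of the standard rational normal curve under an element of $\textup{GL}_n(\Fq)$. Since $\beta$ is an $\Fqm$-point of $\Gamma$ that is not $\Fq$-rational, (2) follows.

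Conversely, suppose that the ratios generate $\Fqm$. If (2) holds, then $C$ is equivalent to a code as in Proposition \ref{prop:known}(1). If (1) holds, take the rank-one vectors $(h\cdot u)^{-1}u$ for all nonzero $u\in\Fq^n$. Then $b_j=a_j^{-1}$, so $t=1$. A relation $\sum_j\textup{ev}(y_j)b_j=0$ implies that the form
\[
\sum_j(y_j\cdot X)\prod_{i\neq j}(h_i\cdot X)
\]
vanishes on $\Fq^n$. It is homogeneous of degree $m\leq q$, so it is zero. The $h_i$ are pairwise nonproportional, and therefore $h_j\cdot X$ divides $y_j\cdot X$ for every $j$. By Lemma \ref{lem:criterion}, $C$ is MTR.
\end{proof}

\subsection{Square codes of dimension two}

For square codes, the constant $4/3$ in Theorem \ref{thm:notMTR} can be raised asymptotically to $2$.

\begin{theorem}\label{thm:two}
Let $n=m$ and $2\leq k\leq\sqrt m$. Then
\[
\trk(C)\geq(k+2)m-O\big(m(\log m)^{-1/3}\big),
\]
where the implied constant is absolute.
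\end{theorem}

We assume $n=m$ and $k\geq2$ in this subsection. We look for $a$ and $b$ that are combinations of few $a_i$ and $b_j$, so that $aB$ and $Ab$ are almost contained in $T$, and for which $N(a,b)$ is small. By Lemma \ref{lem:exchange}, the latter holds as soon as few forms of $\Omega$ vanish on $N(a,b)$.

\begin{notation}
For a nonempty set $I\subseteq\Z/m\Z$ and a set $\Sigma\subseteq\Omega$, let $\nu(I,\Sigma)$ be the minimum, over $(a,b)\in A_I\times B_I$, of the dimension of the subspace of $N(a,b)$ on which all the forms of $\Sigma$ vanish. We put $\nu(I):=\nu(I,\emptyset)$. For $e\in\Z/m\Z$, we write $\Sigma+e$ for the set obtained by adding $e$ to the index of each form of $\Sigma$.
\end{notation}

Each of these subspaces is the kernel of a matrix that depends linearly on $(a,b)$, apart from constant rows. So each minimum is attained on a dense open subset of $A_I\times B_I$. There is therefore a pair of units $(a,b)$ that attains all the minima at once, and we call such a pair \textbf{general} for $I$. In particular $\nu(I)\leq m$. From the definition and \eqref{eq:equiv}, we have
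\begin{equation}\label{eq:mono}
\nu(I',\Sigma)\leq\nu(I,\Sigma)\ \textup{ if }I\subseteq I',\qquad \nu(I+e,\Sigma+e)=\nu(I,\Sigma).
\end{equation}

\begin{lemma}\label{lem:step}
Let $1/m<\delta<1$ and $w:=\lceil\delta^{-1}\log(4/\delta)\rceil$. If $\nu(I)\geq\delta m$, then there is a nonempty set $I'$ with $|I'|\leq w|I|$ such that
\[
\nu(I')<\delta m\qquad\textup{or}\qquad\nu(I')\leq\nu(I)-\frac{\delta m}{4w}.
\]
\end{lemma}
\begin{proof}
Let $(a,b)$ be general for $I$. By Lemma \ref{lem:exchange}, the dual of $N(a,b)$ has a basis consisting of forms $\xi_i$ and a basis consisting of forms $\eta_j$. Let $\Theta\subseteq\Omega$ be the union of two such bases. At least half of the elements of any subset of $\Theta$ lie in the same basis, so
\begin{equation}\label{eq:theta}
\nu(I,\Sigma)\leq\nu(I)-|\Sigma\cap\Theta|/2\qquad\textup{for all }\Sigma\subseteq\Omega.
\end{equation}
Choose $e_1,\ldots,e_w\in\Z/m\Z$ independently and uniformly at random. A given form lies in none of the sets $\Theta+e_i$ with probability at most $(1-\delta)^w\leq\delta/4$. Hence we can fix the $e_i$ so that these sets cover all but at most $\delta m/2$ of the $2m$ forms. Put $I':=\bigcup_i(I+e_i)$, and suppose that $\nu(I')\geq\delta m$.

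Let $(a',b')$ be general for $I'$, and let $\Sigma$ be the set of forms that vanish on $N(a',b')$. Then $\nu(I',\Sigma)=\nu(I')$. Since $\nu(I')>1$, Lemma \ref{lem:exchange} shows that $\Sigma$ is nonempty. Its complement in the cycle $\Omega$ consists of at most $|\Sigma|$ runs, each of which spans a line in $N(a',b')^*$. Therefore $|\Sigma|\geq\nu(I')\geq\delta m$. It follows that $|\Sigma\cap(\Theta+e_i)|\geq\delta m/(2w)$ for some $i$. By \eqref{eq:mono} and \eqref{eq:theta},
\[
\nu(I')=\nu(I',\Sigma)\leq\nu(I+e_i,\Sigma)=\nu(I,\Sigma-e_i)\leq\nu(I)-\frac{\delta m}{4w}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $\delta:=(\log m)^{-1/3}$ and let $w$ be as in Lemma \ref{lem:step}. Start from $I=\{0\}$ and apply the lemma repeatedly. After at most $\lceil4w/\delta\rceil$ steps we reach a set $I$ with $\nu(I)<\delta m$, and
\[
\log|I|\leq\lceil4w/\delta\rceil\log w=O\big((\log m)^{2/3}(\log\log m)^2\big).
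\]
Thus $|I|=m^{o(1)}$.

Let $(a,b)$ be general for $I$. The $2m$ vectors $a_ib$ and $ab_j$ span a space of dimension $2m-\nu(I)$. For each $i$ we have $a_ib_j\in T$ for all but at most $k$ values of $j$, and the same holds with $i$ and $j$ interchanged. Hence all but at most $2k|I|$ of these $2m$ vectors lie in $T$. We conclude that
\[
t\geq2m-\nu(I)-2k|I|\geq2m-\delta m-m^{1/2+o(1)}.\qedhere
\]
\end{proof}

Together with Proposition \ref{prop:known}(3), this determines the tensor rank of the two-dimensional square codes asymptotically.

\begin{corollary}\label{cor:dim2}
Let $n=m$, $k=2$ and $q\geq2m-3$. Then $\trk(C)=4m-o(m)$ as $m\to\infty$, uniformly in $q$.
\end{corollary}

Table \ref{table} compares our results for square codes with Kruskal's bound. The lower bounds in it hold for every $q$.

\begin{table}[h]
\centering
\renewcommand\arraystretch{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
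$k$ & Kruskal & $\trk(C)-km$ & Reference\\\hline\hline
$1$ & $m-1$ & $m-1$ & \cite{BCS,BNRS}\\\hline
$2$ & $m-2$ & $2m-o(m)$ & Corollary \ref{cor:dim2}\\\hline
$k\leq m/2$ & $r$ & between $\frac1{44}rk^{1/3}$ and $k(m-1)$ & Theorem \ref{thm:main}, \cite{BNRS}\\\hline
$k\geq m/2$ & $r$ & between $\frac1{44}r^{4/3}$ and $r^2$ & Theorems \ref{thm:upper}, \ref{thm:main}\\\hline
$m-2$ & $2$ & $4$ & Theorem \ref{thm:dist3}\\\hline
$m-1$ & $1$ & $1$ & \cite{BC}\\\hline
\end{tabular}
\medskip
\caption{Square Delsarte-Gabidulin codes with $m\geq10$ and $q\geq2m$.}\label{table}
\end{table}

\end{document}
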